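\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\ovl}{\overline}
\newcommand{\wdt}{\widetilde}
\newcommand{\Rb}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
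\title[\L ojasiewicz inequality]{Artin approximation and \L ojasiewicz inequality independent of the number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Artin function of a system of polynomial equations over $\k[x_1,\dots,x_n]$ is bounded in terms of the degree and the number of unknowns only, independently of $n$. In characteristic zero, the existence of a power series solution can even be tested on linear subspaces of bounded dimension. For a system over a quasi-excellent ring $A$ of finite dimension, we prove that a single \L ojasiewicz type inequality holds in all the rings $\widehat{A_\p}\lb x_1,\dots,x_n\rb$. Up to any given order, finitely many smooth $A$-algebras parametrize the solutions in all these rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $(B,\m)$ be a Noetherian local ring. We measure an element $z$ by $\|z\|:=e^{-\ord(z)}$, where $\ord$ is the $\m$-adic order. Given a system of equations $f(z)=0$ over $B$, a \L ojasiewicz inequality bounds $\|f(\ovl z)\|$ from below in terms of the distance between $\ovl z$ and the set of solutions. For rings of power series the basic result is due to M. Artin:

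\begin{theorem}[{\cite[Theorem 6.1]{Ar69}, see also \cite{BDLD}}]\label{artin}
For all $n,m,d,c\in\N$ there is an integer $\beta=\beta(n,m,d,c)$ with the following property. Let $\k$ be a field, $x=(x_1,\dots,x_n)$, $z=(z_1,\dots,z_m)$, and let $f$ be a system of polynomials of $\k[x,z]$ of degree at most $d$. If $\ovl z\in\k\lb x\rb^m$ and $f(x,\ovl z)\in(x)^\beta$, then there is $\wdt z\in\k\lb x\rb^m$ with $f(x,\wdt z)=0$ and $\wdt z-\ovl z\in(x)^c$.
\end{theorem}

For a fixed system, much more general rings are allowed:

\begin{theorem}[\cite{PP}, \cite{Po}]\label{SAP}
Let $(B,\m)$ be an excellent Henselian local ring and $f\in B[z]^r$. There is a function $\beta:\N\to\N$ such that every $\ovl z\in B^m$ with $f(\ovl z)\in\m^{\beta(c)}$ is congruent modulo $\m^c$ to a solution of $f=0$.
\end{theorem}

\begin{definition}
The smallest such function is the \emph{Artin function} of $f$ over $B$.
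\end{definition}

Artin asked for estimates of these functions \cite{Ar70}; see \cite{Ro18} for a survey. In one variable they have affine bounds \cite{Gr}. This fails in two variables \cite{Ro05}. There, Rond \cite{Ro13} obtains an affine bound for approximate solutions whose contact with the singular locus is bounded, and this in turn fails in three variables \cite{Ro06}. In general the function of Theorem \ref{artin} can be taken computable \cite{La}. In these results the situation gets worse as the number of variables grows. Artin's proof suggests the same thing: it is an induction on $n$, in which Weierstrass division removes one variable at the price of many new unknowns.

We show that the number of variables can nevertheless be removed from both theorems.
\begin{itemize}
\item In Theorem \ref{artin}, $\beta$ can be chosen \emph{independent of $n$} (Theorem \ref{poly}). Moreover $\wdt z$ can be chosen algebraic of bounded degree, and a function of a bounded number of forms.
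\item In characteristic zero there is an integer $N=N(m,d)$ such that $f$ has a power series solution as soon as its restrictions to general linear subspaces of dimension $N$ have one (Theorem \ref{lefschetz}).
\item A system over a quasi-excellent ring $A$ of finite dimension admits one function $\beta$ that is valid in $\widehat{A_\p}\lb x_1,\dots,x_n\rb$ for all primes $\p$ and all $n$. Moreover, for each $c$, finitely many smooth $A$-algebras provide the required solutions in all these rings (Theorem \ref{main}). Mixed characteristic is allowed.
\end{itemize}
We give no estimate of the growth of these bounds in $c$, except that the first one is computable in characteristic zero (Proposition \ref{computable}).

The use of ultraproducts in approximation theory goes back to Becker, Denef, Lipshitz and van den Dries \cite{BDLD}. When the embedding dimension is bounded, the separated quotient of an ultraproduct of local rings is Noetherian (see \cite{Sc}), and the ordinary approximation theorem applies to it. Here it is not Noetherian. We replace that property by the theorem of Erman, Sam and Snowden \cite{ESS1,ESS2} that a graded ultraproduct of polynomial rings is a polynomial ring. Their theorem came out of the proof of Stillman's conjecture by Ananyan and Hochster \cite{AH}. We deduce that our limit rings are rings of power series in infinitely many weighted variables over a Noetherian ring. A formal solution may involve infinitely many of these variables, but its truncation at order $c$ involves finitely many. We set the others equal to zero and apply Popescu's theorem.

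Finiteness results independent of $n$ for conditions on polynomials of bounded degree are found in \cite{AH,Dr,BDES,KZ}. Being a power series solution is a condition in all degrees at once, and to our knowledge no such result was known for it. For linear systems, uniformity with respect to the point of $\Spec(A)$ goes back to the uniform Artin--Rees theorem of \cite{DO}. A uniform N\'eron desingularization for algebras with a big smooth locus is given in \cite{KPP}.

\section{Notations}

The maximal ideal and the residue field of a local ring $B$ are $\m_B$ and $\kappa(B)$. The residue field of a prime $\p$ is $\kappa(\p)$. A tuple belongs to an ideal if all its entries do. The norm of a tuple is the maximum of the norms of its entries, and $\operatorname{dist}$ is the associated distance. We write $\Omega_R$ for $\Omega_{R/\Z}$.

A morphism of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibres. A Noetherian ring $A$ is \emph{quasi-excellent} if all the morphisms $A_\p\to\widehat{A_\p}$ are regular and every finitely generated $A$-algebra has open regular locus.

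Let $B$ be a local $A$-algebra and let $\p_B$ be the inverse image of $\m_B$ in $A$. We set
$$\iota(B):=\dim_{\kappa(B)}\ker\big(\Omega_{\kappa(\p_B)}\otimes\kappa(B)\to\Omega_{\kappa(B)}\big).$$
This number is zero when $\kappa(B)$ is separable over $\kappa(\p_B)$. For $b\in\N$, we denote by $\Rb_b(A)$ the class of Henselian Noetherian local $A$-algebras $B$ such that $A\to B$ is regular and $\iota(B)\le b$.

When an ultrafilter is fixed, ``almost all $i$'' means all $i$ in some member of it. A subscript $i$ denotes a representative of an element of an ultraproduct. We use \L o\'s's theorem freely.

\section{Ultraproducts of local rings}

\begin{definition}
The \emph{graded ultraproduct} of standard graded rings $\k_i[x_1,\dots,x_{n_i}]$ is the ring $S=\bigoplus_\nu S_\nu$, where $S_\nu$ is the ultraproduct of the spaces of forms of degree $\nu$. Thus $K:=S_0$ is a field. A \emph{system of variables} of $S$ is a family of homogeneous elements of $S_+$ whose classes form a $K$-basis of $S_+/S_+^2$.
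\end{definition}

\begin{theorem}[{\cite[\S4]{ESS1}, and \cite{ESS2} for imperfect fields}]\label{ESS}
\ 
\begin{enumerate}
\item[(i)] $S$ is the polynomial ring over $K$ on any system of variables.
\item[(ii)] Assume that the $\k_i$ have characteristic zero. If homogeneous elements of $S_+$ form a regular sequence, then so do their representatives for almost all $i$.
\end{enumerate}
\end{theorem}

\begin{rmk}
In these references each factor has infinitely many variables. The resulting ring retracts onto $S$, so every system of variables of $S$ extends to one of the larger ring. The statement above follows.
\end{rmk}

\begin{ex}
In characteristic zero, the sequence $x_1^2+\dots+x_i^2$ is not a sum of a bounded number of products of linear forms. So it defines a variable of $S$ of degree $2$, which is algebraically independent of $S_1$.
\end{ex}

We also need the following known results.

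\begin{theorem}[{\cite[Chapter II]{Hi}, \cite[\S21]{HIO}}]\label{hironaka}
Let $R$ be a Noetherian local ring and $\mathfrak q$ an ideal such that $R/\mathfrak q$ is regular and $\gr_{\mathfrak q}R$ is flat over $R/\mathfrak q$. Lifts of a regular system of parameters of $R/\mathfrak q$ define an isomorphism
$$\big(\gr_{\mathfrak q}R\otimes_{R/\mathfrak q}\kappa(R)\big)[X_1,\dots,X_n]\simeq\gr_{\m_R}R.$$
\end{theorem}

\begin{theorem}\label{known}
\ 
\begin{enumerate}
\item[(i)] {\rm\cite[22.5.8]{EGA}} Let $P$ be a regular local ring containing a field $\kappa$ of characteristic $p>0$. If $\Omega_\kappa\otimes\kappa(P)\to\Omega_P\otimes\kappa(P)$ is injective, then $P$ is geometrically regular over $\kappa$.
\item[(ii)] {\rm\cite[19.7.1, 22.5.8]{EGA}, \cite{An}} A flat local morphism $R\to C$ of Noetherian local rings with geometrically regular closed fibre is formally smooth for the $\m_C$-adic topology. If $R$ is quasi-excellent, it is regular.
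\item[(iii)] {\rm\cite{Po}} If $A\to C$ is regular, every $A$-morphism from a finitely generated $A$-algebra to $C$ factors through a smooth $A$-algebra.
\item[(iv)] {\rm\cite{El}} If $D$ is a smooth $A$-algebra and $B$ is a Henselian Noetherian local $A$-algebra, every $A$-morphism $D\to B/\m_B^c$, $c\geq1$, lifts to $B$.
\end{enumerate}
\end{theorem}

The next lemma is standard. We give the proof because our rings are neither Noetherian nor separated.

\begin{lemma}\label{initial}
Let $B$ be a ring with a decreasing multiplicative filtration $(F^\nu)$, where $F^\nu=B$ for $\nu\le0$. Let $y_\alpha\in F^{w_\alpha}$ have class $\xi_\alpha$ in $F^{w_\alpha}/F^{w_\alpha+1}$. Assume that every finite subfamily of $(\xi_\alpha)$ is a regular sequence in $\gr B$. Then $\gr(B/(y_\alpha))=(\gr B)/(\xi_\alpha)$ for the quotient filtration.
\end{lemma}

\begin{proof}
Let $y=\sum b_\alpha y_\alpha$ be a finite sum lying in $F^\nu$. We must rewrite it with $b_\alpha\in F^{\nu-w_\alpha}$. Suppose that $b_\alpha\in F^{j-w_\alpha}$ for all $\alpha$, with $j<\nu$; this holds for $j=0$. The classes of the $b_\alpha$ give a relation of degree $j$ between the $\xi_\alpha$, which is a combination of Koszul relations. Subtracting lifts of these does not change $y$ and replaces $j$ by $j+1$.
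\end{proof}

For the rest of this section, $A$ is a quasi-excellent ring of finite Krull dimension, $b\in\N$, and $(B_i,\m_i,\k_i)$ is a family of rings of $\Rb_b(A)$. Let $B$ be their ultraproduct and let $F^\nu\subset B$ be the ultraproduct of the ideals $\m_i^\nu$. Then $B$ is local with maximal ideal $F^1$. We denote its residue field by $K$ and the inverse image of $F^1$ in $A$ by $\p$. We set
$$\ovl A:=A/\p,\qquad\kappa:=\kappa(\p),\qquad\Gamma:=\gr_{\p}(A_\p),\qquad P_i:=B_i/\p B_i.$$

Since $\p$ is finitely generated, $\p B_i\subset\m_i$ for almost all $i$. Any fixed $a\in A\setminus\p$ is a unit in almost all $B_i$, so we may replace $A$ by $A[1/a]$. By openness of the regular locus and generic freeness, we may therefore assume that $\ovl A$ is regular and that all the $\p^\nu/\p^{\nu+1}$ are flat over $\ovl A$. After discarding a negligible set of indices, the $P_i$ are regular local rings, since $\ovl A\to P_i$ is regular. Let $S$ be the graded ultraproduct of the rings $\k_i[X_1,\dots,X_{n_i}]$, where $n_i:=\dim P_i$.

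\begin{lemma}\label{graded}
There is an isomorphism of graded $\Gamma\otimes_\kappa K$-algebras $\gr B\simeq\Gamma\otimes_\kappa S$.
\end{lemma}

\begin{proof}
By flatness, $\gr_{\p B_i}B_i=\gr_\p A\otimes_{\ovl A}P_i$, and this is flat over $P_i$. Theorem \ref{hironaka} gives
$$\gr_{\m_i}B_i\simeq\gr_\p A\otimes_{\ovl A}\k_i[X_1,\dots,X_{n_i}].$$
Take the ultraproduct in each degree. It commutes with tensoring by the finitely presented modules $\p^\nu/\p^{\nu+1}$.
\end{proof}

In particular $P:=B/(\p B+F^2)$ is a local $\kappa$-algebra whose maximal ideal is $S_1$ and has square zero. It is the ultraproduct of the rings $P_i/\m_i^2P_i$.

\begin{lemma}\label{insep}
Assume that $\kappa$ has characteristic $p>0$. There is a subspace $V'\subset S_1$ of finite codimension such that $\Omega_\kappa\otimes K\to\Omega_{P/V'}\otimes K$ is injective.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_h\in\ovl A$ have linearly independent differentials in $\Omega_\kappa$. Every finite dimensional subspace of $\Omega_\kappa\otimes K$ lies in the span of such a family. We claim that the $da_j$ are independent in $\Omega_{P_i}\otimes\k_i$ for almost all $i$.

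The ring $A':=\ovl A[T_1,\dots,T_h]/(T_j^p-a_j)$ is finite and free over $\ovl A$, and its generic fibre is a field. Its regular locus is open, so $A'$ becomes regular after inverting a non-zero element of $\ovl A$. This element is a unit in almost all $P_i$. For these $i$ the ring $P_i\otimes_{\ovl A}A'$ is regular, because $\ovl A\to P_i$ is a regular morphism. Let $Q$ be the localization of $P_i[T]$ at a maximal ideal containing the $T_j^p-a_j$. Both $Q$ and $Q/(T_j^p-a_j)$ are regular, and their dimensions differ by $h$. So the $T_j^p-a_j$ are independent in $\m_Q/\m_Q^2$. The map $\m_Q/\m_Q^2\to\Omega_Q\otimes\kappa(Q)$ is injective, since $\kappa(Q)$ is separable over $\mathbb F_p$, and it sends $T_j^p-a_j$ to $-da_j$. The claim follows.

For a local ring $R$, the independence of the $da_j$ in $\Omega_R\otimes\kappa(R)$ means that there are derivations $\partial_l:R\to\kappa(R)$ with $\partial_la_j=\delta_{lj}$. Such derivations vanish on $\m_R^2$ and pass to ultraproducts. Hence
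$$\theta:\Omega_\kappa\otimes K\to\Omega_P\otimes K$$
is injective.

Let $\p_i$ be the inverse image of $\m_i$ in $A$, and consider
$$\Omega_{\ovl A}\otimes\k_i\to\Omega_{\kappa(\p_i)}\otimes\k_i\to\Omega_{\k_i}.$$
The kernel of the first map is spanned by the differentials of a regular system of parameters of $\ovl A_{\p_i}$, so its dimension is at most $\dim A$. The kernel of the second has dimension at most $b$. By the claim, at least $h-b-\dim A$ of the $da_j$ remain independent in $\Omega_{\k_i}$. The same ones can be used for almost all $i$, so they are independent in $\Omega_K$. Therefore the kernel $\Upsilon$ of $\Omega_\kappa\otimes K\to\Omega_K$ has dimension at most $b+\dim A$.

Since $K$ is separable over $\mathbb F_p$, the sequence
$$0\to S_1\xrightarrow{\,d\,}\Omega_P\otimes K\to\Omega_K\to0$$
is exact. So the image of $\theta$ meets $dS_1$ in $\theta(\Upsilon)=dV$, for a finite dimensional subspace $V\subset S_1$. Let $V'$ be a complement of $V$. The image of $\theta$ meets $dV'$ trivially, and $\Omega_{P/V'}\otimes K=(\Omega_P\otimes K)/dV'$.
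\end{proof}

We end this section with the result that replaces Noetherianity of $B$.

\begin{proposition}\label{retract}
Let $Z\subset B$ be a finite set and $c\geq1$. There are a Noetherian $A$-algebra $C$ such that $A\to C$ is regular, and $A$-morphisms
$$B\xrightarrow{\ \pi\ }C\xrightarrow{\ \rho\ }B/F^c,$$
such that $\pi$ vanishes on $\bigcap_\nu F^\nu$ and $\rho(\pi(z))$ is the class of $z$ for every $z\in Z$.
\end{proposition}

\begin{proof}
Let $V'$ be given by Lemma \ref{insep}; if $\kappa$ has characteristic zero, put $V':=S_1$. Choose a system of variables $(\xi_\alpha)_{\alpha\in\Lambda}$ of $S$ containing a basis of $V'$. Let $\Lambda_0$ be the finite set indexing the other variables of degree one, and let $\Lambda_1:=\Lambda\setminus\Lambda_0$. By Theorem \ref{ESS} and Lemma \ref{graded},
$$\gr B=(\Gamma\otimes_\kappa K)[\xi_\alpha,\ \alpha\in\Lambda].$$
Put $w_\alpha:=\deg\xi_\alpha$ and lift $\xi_\alpha$ to $y_\alpha\in F^{w_\alpha}$.

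\emph{Step 1: a coefficient ring.} Let $J\subset B$ be generated by the $y_\alpha$ with $\alpha\in\Lambda_1$, and set $C_0:=\varprojlim B/(J+F^\nu)$. By Lemma \ref{initial},
$$\gr C_0=(\Gamma\otimes_\kappa K)[\xi_\alpha,\ \alpha\in\Lambda_0].$$
This ring is generated over $K$ by finitely many elements of degree one. Since $C_0$ is complete, it is a Noetherian local ring, and its filtration is by the powers of its maximal ideal $\n$.

The $y_\alpha$ with $\alpha\in\Lambda_0$ form a regular sequence in $C_0$, because their initial forms do. The quotient $C_1$ has graded ring $\Gamma\otimes_\kappa K$. So its maximal ideal is $\p C_1$, and it is flat over $A_\p$ by the local criterion \cite[Theorem 22.3]{Ma}. By \cite[Corollary to Theorem 22.5]{Ma}, $C_0$ is flat over $A_\p$ and the same elements form a regular sequence in $P_0:=C_0/\p C_0$. They generate the maximal ideal of $P_0$, so $P_0$ is regular.

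Moreover $P_0/\n^2P_0=P/V'$. Thus $P_0$ is geometrically regular over $\kappa$: this is automatic in characteristic zero, and follows from Lemma \ref{insep} and Theorem \ref{known}(i) otherwise. By Theorem \ref{known}(ii), $C_0$ is formally smooth over $A_\p$.

\emph{Step 2: the structure of $B/F^\nu$.} By formal smoothness, the map $C_0\to C_0/\n^2=B/(J+F^2)$ lifts to an $A_\p$-morphism $\sigma_2:C_0\to B/F^2$. This lifts successively to compatible $A_\p$-morphisms $\sigma_\nu:C_0\to B/F^\nu$. They are local, so they respect the filtrations.

Let $R:=C_0[Y_\alpha,\ \alpha\in\Lambda_1]$, where $Y_\alpha$ has weight $w_\alpha$. Let $R^{(\nu)}$ be the sum of the ideals $\n^jY^\mu R$ such that $j$ plus the weight of $Y^\mu$ is at least $\nu$. Sending $Y_\alpha$ to $y_\alpha$ extends the $\sigma_\nu$ to compatible morphisms
$$\tau_\nu:R/R^{(\nu)}\to B/F^\nu.$$
The induced map $\gr R\to\gr B$ is a morphism of $\Gamma\otimes_\kappa K$-algebras. It sends $Y_\alpha$ to $\xi_\alpha$ for $\alpha\in\Lambda_1$. By the choice of $\sigma_2$, it sends $\xi_\alpha$ into $\xi_\alpha+V'$ for $\alpha\in\Lambda_0$. This is a triangular change of variables, hence an isomorphism. So every $\tau_\nu$ is an isomorphism.

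\emph{Step 3: keeping finitely many variables.} The elements $\tau_c^{-1}(z)$, $z\in Z$, are represented by polynomials in finitely many of the $Y_\alpha$, say $Y_1,\dots,Y_s$. Set $C:=C_0\lb Y_1,\dots,Y_s\rb$, with the filtration $C^{(\nu)}$ defined as for $R$. This ring is flat over $A_\p$, and its closed fibre $P_0\lb Y_1,\dots,Y_s\rb$ is geometrically regular. By Theorem \ref{known}(ii), $A\to C$ is regular.

The ring $C/C^{(\nu)}$ is a subring of $R/R^{(\nu)}$. It is also the quotient obtained by setting the other variables equal to zero. Let $\pi$ be the inverse limit of the maps
$$B\to B/F^\nu\simeq R/R^{(\nu)}\to C/C^{(\nu)},$$
and let $\rho$ be the composite $C\to C/C^{(c)}\subset R/R^{(c)}\simeq B/F^c$. These maps have the required properties.
\end{proof}

\section{\L ojasiewicz inequality with respect to regular morphisms}

\begin{theorem}\label{main}
Let $A$ be a quasi-excellent ring of finite Krull dimension, $f\in A[z_1,\dots,z_m]^r$ and $b\in\N$. For every $c\geq1$ there are an integer $\beta(c)$, finitely many smooth $A$-algebras $D_1,\dots,D_l$ (possibly none) and solutions $\zeta_j\in D_j^m$ of $f=0$ with the following property.

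For every $B\in\Rb_b(A)$ and every $\ovl z\in B^m$ with $f(\ovl z)\in\m_B^{\beta(c)}$, there are an index $j$ and an $A$-morphism $\varphi:D_j\to B$ such that $\wdt z:=\varphi(\zeta_j)$ satisfies
$$f(\wdt z)=0\quad\text{and}\quad\wdt z-\ovl z\in\m_B^c.$$

In particular there is a non-decreasing function $\gamma:(0,1]\to(0,1]$ such that, for every $B\in\Rb_b(A)$ in which $f$ has a zero,
\begin{equation}\label{loj}
\|f(\ovl z)\|\geq\gamma\big(\operatorname{dist}(\ovl z,f^{-1}(0))\big)\qquad\forall\,\ovl z\in B^m\setminus f^{-1}(0).
\end{equation}
\end{theorem}

\begin{rmk}
The class $\Rb_0(A)$ contains all the rings $\widehat{A_\p}\lb x_1,\dots,x_n\rb$. The condition on $\iota(B)$ is often empty. This is so for $\Q$-algebras with $b=0$, and for finitely generated algebras over $\Z$ or over a perfect field with $b=\dim A$. We do not know whether it can be dropped in general.
\end{rmk}

\begin{rmk}
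The existence of the $D_j$ is a finite form of N\'eron desingularization. For instance, let $X$ be a variety over a perfect field $\k$ and let $c\geq1$. Apply the theorem to a finite affine cover of $X$. We obtain \emph{one} smooth $\k$-scheme $Y$ of finite type and a morphism $Y\to X$ with the following property. For every regular local $\k$-algebra $B$, of any dimension, and every $\k$-morphism $\Spec(B)\to X$, the restriction to $\Spec(B/\m_B^c)$ lifts to $Y$.
\end{rmk}

\begin{rmk}
It is not enough that $B$ be a regular ring which is flat over $A$. For $N$ odd, $z^2-p$ has no root in $\Z_p[p^{1/N}]$, but its value at $0$ has order $N$. Also, $\gamma$ cannot in general be taken of the form $Ct^a$, because of the example $z_1^2-z_2^2z_3$ of \cite{Ro05}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $c$. Consider the pairs $(D,\zeta)$, where $D$ is a smooth $A$-algebra, given as a quotient of some $A[T_1,\dots,T_q]$, and $\zeta\in D^m$ is a solution of $f=0$. Let $I$ be the set of all $i=(\beta_i,\mathcal D_i)$, where $\beta_i\in\N$ and $\mathcal D_i$ is a finite set of such pairs. It is a directed set. Choose an ultrafilter on $I$ containing all the sets $\{i\mid i\geq i_0\}$.

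Assume that the theorem is false. For each $i$ there are then $B_i\in\Rb_b(A)$ and $\ovl z_i\in B_i^m$ such that $f(\ovl z_i)\in\m_i^{\beta_i}$, and such that no $A$-morphism $D\to B_i$ with $(D,\zeta)\in\mathcal D_i$ sends $\zeta$ to $\ovl z_i$ modulo $\m_i^c$. In the ultraproduct $B$ we have $f(\ovl z)\in\bigcap_\nu F^\nu$.

Apply Proposition \ref{retract} to the entries of $\ovl z$. Then $\pi(\ovl z)$ is an exact solution of $f=0$ in $C$. By Theorem \ref{known}(iii), the corresponding morphism $A[z]/(f)\to C$ factors through a smooth $A$-algebra. So there are a pair $(D,\zeta)$ and an $A$-morphism $\psi:D\to C$ with $\psi(\zeta)=\pi(\ovl z)$. The morphism $\rho\circ\psi:D\to B/F^c$ sends $\zeta$ to the class of $\ovl z$.

The ring $B/F^c$ is the ultraproduct of the $B_i/\m_i^c$, and $D$ is finitely presented. So for almost all $i$ we get an $A$-morphism $D\to B_i/\m_i^c$ sending $\zeta$ to the class of $\ovl z_i$. It lifts to $B_i$ by Theorem \ref{known}(iv). But $(D,\zeta)\in\mathcal D_i$ for almost all $i$, which is a contradiction.

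Finally, we may take $\beta$ non-decreasing. If $\operatorname{dist}(\ovl z,f^{-1}(0))=e^{-c}$, then $f(\ovl z)\notin\m_B^{\beta(c+1)}$. So \eqref{loj} holds with $\gamma(t):=e^{-\beta(c+1)}$ for $e^{-c-1}<t\le e^{-c}$.
\end{proof}

The equations may also be power series in the unknowns, which then range over the maximal ideal. The reduction to polynomials is a device of Rond (see \cite[Lemma 3.42]{Ro18}).

\begin{corollary}\label{stable}
Let $A$ be a complete Noetherian local ring, and let $f\in A[z]^r$ or $f\in A\lb z\rb^r$. Let $\beta_n$ be the Artin function of $f$ over $A\lb x_1,\dots,x_n\rb$. For every $c$, the sequence $(\beta_n(c))_n$ is non-decreasing and eventually constant.
\end{corollary}

\begin{proof}
The sequence is non-decreasing because $B:=A\lb x_1,\dots,x_n\rb$ is a retract of $B\lb x_{n+1}\rb$. For polynomial $f$ it is bounded by Theorem \ref{main}.

Let $f\in A\lb z\rb^r$ and $c\geq2$. Over $A':=A\lb T_1,\dots,T_m\rb$, consider the polynomial system
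$$f_l(T)=\sum_{j=1}^m(T_j-z_j)v_{lj},\qquad1\le l\le r,$$
in the unknowns $z_j$ and $v_{lj}$. Let $\beta(c)$ be given by Theorem \ref{main} for this system, with $b=0$. If $\ovl z$ has entries in $\m_B$ and $f(\ovl z)\in\m_B^{\beta(c)}$, then Taylor's formula gives a solution $(\ovl z,\ovl v)$ modulo $\m_{B'}^{\beta(c)}$ in $B':=B\lb T\rb\in\Rb_0(A')$. Hence there is an exact solution $(z',v')$ with $z'-\ovl z\in\m_{B'}^c$. Since $c\geq2$, the implicit function theorem gives $\wdt z$ with entries in $\m_B$ such that $\wdt z=z'(\wdt z)$. Substituting $\wdt z$ for $T$, we get $f(\wdt z)=0$ and $\wdt z-\ovl z\in\m_B^c$.
\end{proof}

\section{Polynomial equations of bounded degree}

We now let the equations vary with the number of variables, so Theorem \ref{main} no longer applies. In this section a \emph{system of type $(m,d)$} over a field $\k$ is a family $f$ of polynomials of degree at most $d$ in $\k[x_1,\dots,x_n,z_1,\dots,z_m]$. Both $n$ and the number of polynomials are arbitrary.

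\begin{theorem}\label{poly}
For all $m,d,c\in\N$ there is an integer $\beta=\beta(m,d,c)$ with the following property. Let $f$ be a system of type $(m,d)$ over any field $\k$, and let $\ovl z\in\k\lb x\rb^m$ satisfy $f(x,\ovl z)\in(x)^\beta$. Then there is $\wdt z\in\k\lb x\rb^m$ with $f(x,\wdt z)=0$ and $\wdt z-\ovl z\in(x)^c$.

Moreover one can take $\wdt z=\phi(g_1,\dots,g_s)$, where $s\le\beta$, $\phi\in\k\lb u_1,\dots,u_s\rb^m$ and the $g_j\in\k[x]$ are forms of positive degree at most $\max\{c,d\}$, in such a way that each entry of $\wdt z$ is a root of a non-zero polynomial of $\k[x,T]$ of degree at most $\beta$.
\end{theorem}

\begin{theorem}\label{lefschetz}
For all $m,d,c\in\N$ there is an integer $N=N(m,d,c)$ with the following property. Let $f$ be a system of type $(m,d)$ over a field $\k$ of characteristic zero, let $\ovl z\in\k\lb x\rb^m$, and let $y=(y_1,\dots,y_N)$. The following are equivalent:
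\begin{enumerate}
\item[(i)] The system $f(x,z)=0$ has a solution in $\k\lb x\rb^m$ congruent to $\ovl z$ modulo $(x)^c$.
\item[(ii)] For a Zariski dense set of linear maps $\lambda:\k^N\to\k^n$, the system $f(\lambda(y),z)=0$ has a solution in $\k\lb y\rb^m$ congruent to $\ovl z(\lambda(y))$ modulo $(y)^c$.
\end{enumerate}
\end{theorem}

\begin{rmk}
For $c=0$, Theorem \ref{lefschetz} is a criterion for the existence of a solution. The solutions in (ii) are not assumed to be compatible with one another. The theorem also shows that, in characteristic zero, Artin's bound $\beta(N,m,d,c)$ in $N=N(m,d,c)$ variables is valid in any number of variables.
\end{rmk}

\begin{rmk}
Neither bound can be independent of $m$. The system $z_1=x_1$, $z_{j+1}=z_j^d$ for $j<m$, $z_m=0$ has no solution, but has one modulo $(x)^{d^{m-1}}$. Over $\mathbb C$, the equation $z_1^2+\dots+z_m^2=x_1^2+\dots+x_n^2$ has no solution with entries in $(x)$ when $n>m$, but its restriction to any subspace of dimension $m$ has one.
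\end{rmk}

In both theorems we may assume that there are $r:=\binom{m+d}{d}$ equations. Indeed, some subfamily with at most $r$ members spans the same $\k(x)$-vector space as $f$. It has the same solutions in $\k\lb x\rb^m$, and it inherits the hypotheses.

Both proofs use the following construction. Let $(f_i,\ovl z_i)_{i\in\N}$ be a sequence of systems of type $(m,d)$ with $r$ equations, together with vectors $\ovl z_i\in\k_i\lb x_1,\dots,x_{n_i}\rb^m$. Fix a non-principal ultrafilter on $\N$. Let $S$ be the graded ultraproduct of the $\k_i[x]$, and put $K:=S_0$ and $\widehat S:=\prod_\nu S_\nu$. Taking homogeneous components, we obtain $f\in S[z]^r$ and $\ovl z\in\widehat S^m$.

Choose a system of variables of $S$. The coefficients of $f$ and the components of $\ovl z$ of degree less than $c$ involve only finitely many of these variables, say $g=(g_1,\dots,g_s)$, all of degree at most $\max\{c,d\}$. So
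\begin{equation}\label{small}
f=f'(g,z),\qquad\ovl z\equiv q(g)\mod\widehat S_{\geq c},
\end{equation}
for some $f'\in K[u,z]^r$ and $q\in K[u]^m$, where $u=(u_1,\dots,u_s)$. Give $u_j$ the weight $\deg g_j$, and let $\mathfrak a$ be the ideal generated by the monomials in $u$ of weight at least $c$. It contains $(u)^c$. By Theorem \ref{ESS}(i), sending $g_j$ to $u_j$ and all other variables to zero defines a $K$-morphism
$$\pi:\widehat S\to K\lb u\rb,\qquad\pi(\widehat S_{\geq c})\subset\mathfrak a.$$

\begin{lemma}\label{descent}
Assume that $f'(u,z)=0$ has a solution in $K\lb u\rb^m$ congruent to $q$ modulo $\mathfrak a$. Then, for almost all $i$, there is $\phi_i\in\k_i\lb u\rb^m$ such that $\wdt z_i:=\phi_i(g_i)$ is a solution of $f_i=0$ congruent to $\ovl z_i$ modulo $(x)^c$. The entries of $\wdt z_i$ are roots of non-zero polynomials of $\k_i[x,T]$ of degree bounded independently of $i$.
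\end{lemma}

\begin{proof}
Let $K\langle u\rangle$ be the Henselization of $K[u]_{(u)}$. By the approximation theorem \cite[Theorem 1.10]{Ar69}, there is a solution $\phi\in K\langle u\rangle^m$ with $\phi-q\in\mathfrak aK\langle u\rangle$. Each entry of $\phi$ is a root of a non-zero polynomial $Q(u,T)$ over $K$.

The ultraproduct $H$ of the rings $\k_i\lb u\rb$ is a Henselian local ring. So the local morphism $K[u]_{(u)}\to H$ extends to $K\langle u\rangle$. Let $(\phi_i)$ represent the image of $\phi$. Since $\mathfrak a$ is finitely generated, for almost all $i$ we have $f_i'(u,\phi_i)=0$ and $\phi_i-q_i\in\mathfrak a$, and the entries of $\phi_i$ are roots of the corresponding polynomials $Q_i(u,T)$. Now substitute $g_i$ for $u$ and use \eqref{small}. The $g_j$ are algebraically independent in $S$, so $Q(g,T)\neq0$. Hence $Q_i(g_i,T)\neq0$ for almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
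Suppose that, for each $i$, the statement with $\beta=i$ fails for some $(f_i,\ovl z_i)$. Then $f(\ovl z)=0$ in $\widehat S$. So $\pi(\ovl z)$ is a solution of $f'(u,z)=0$ congruent to $q$ modulo $\mathfrak a$. Lemma \ref{descent} gives a contradiction for $i$ large.
\end{proof}

For Theorem \ref{lefschetz} we need to know that the $g_j$ remain variables after a general linear substitution. Let $h$ be a form of positive degree in characteristic zero. Its \emph{Birch rank} $\rk(h)$ is the codimension, over an algebraic closure, of the common zero set of its partial derivatives. It is $\infty$ for a non-zero linear form and $0$ for the zero form. For a tuple $g$ of forms, $\rk(g)$ is the least rank of a non-trivial linear combination, over the algebraic closure, of members of $g$ having the same degree. We use three elementary facts.
\begin{enumerate}
\item[(a)] If $h$ is a sum of $t$ products of two forms of positive degree, then $\rk(h)\le2t$.
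\item[(b)] If $\lambda$ is linear, then $\rk(h\circ\lambda)\le\rk(h)$, with equality if $\lambda$ is onto.
\item[(c)] The conditions $\rk(h)\geq t$ and $\rk(g)\geq t$ on the coefficients are Zariski open and defined over $\Q$. This follows from semicontinuity of the dimension in a family of cones, and from the properness of the projective spaces of linear combinations.
\end{enumerate}
Over algebraically closed fields the next lemma can also be deduced from \cite{KZ}. The use of Euler's formula follows \cite{AH}.

\begin{lemma}\label{restriction}
Assume that the $\k_i$ have characteristic zero and that $g=(g_1,\dots,g_s)$ is part of a system of variables of $S$. For every $t$ there is $M$ such that, for almost all $i$, some linear map $\lambda_i:\k_i^M\to\k_i^{n_i}$ satisfies $\rk(g_i\circ\lambda_i)\geq t$.
\end{lemma}

\begin{proof}
Let $E$ be the ultraproduct of the spaces $\k_i^{n_i}$. Each $v\in E$ defines a derivation $\partial_v$ of $S$. Each linear map $\lambda:K^M\to E$ defines a substitution $S\to K[y_1,\dots,y_M]$, written $h\mapsto h\circ\lambda$. By (c) it is enough to find $\lambda$ with $\rk(g\circ\lambda)\geq t$.

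It is even enough to find, for each non-trivial homogeneous combination $h$ of the $g_j$ over $\ovl K$, some $\lambda$ with $\rk(h\circ\lambda)\geq t$. Indeed, by (c) this $\lambda$ works for all combinations in a Zariski neighbourhood of $h$. Finitely many such neighbourhoods cover the projective spaces of combinations. By (b), the sum $\bigoplus K^M\to E$ of the corresponding maps works for all $h$.

The coefficients of $h$ lie in a finite extension $K'$ of $K$, which is an ultraproduct of finite extensions of the $\k_i$. Passing to these extensions replaces $S$ and $E$ by $S\otimes K'$ and $E\otimes K'$. Every finite dimensional subspace of $E\otimes K'$ lies in one defined over $K$. By (b) we may thus assume that $K'=K$. Then $h\in S_\delta\setminus S_+^2$ for some $\delta$. If $\delta=1$, any vector on which $h$ does not vanish will do. Let $\delta\geq2$.

We claim that some derivatives $\partial_{v_1}h,\dots,\partial_{v_t}h$ form a regular sequence in $S$. If not, take a maximal regular sequence of derivatives of $h$. It lies in $K[\xi_1,\dots,\xi_l]$ for some variables $\xi_j$ of degree less than $\delta$. The associated primes of the ideal that it generates in $S$ are extended from homogeneous primes of $K[\xi_1,\dots,\xi_l]$. So they are contained in $(\xi_1,\dots,\xi_l)S$. By maximality, $\partial_vh\in(\xi_1,\dots,\xi_l)S$ for every $v\in E$.

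It follows that, for almost all $i$, all the partial derivatives of $h_i$ lie in $(\xi_{1,i},\dots,\xi_{l,i})$; otherwise a choice of offending directions would define an offending $v$. By Euler's formula $h_i$ lies in this ideal too. Since $\deg\xi_j<\delta$, we get $h\in S_+^2$. This contradiction proves the claim.

By Theorem \ref{ESS}(ii), for almost all $i$ the representatives of these $t$ derivatives define a cone of codimension $t$. As $\k_i$ is infinite, some subspace $W_i\subset\k_i^{n_i}$ of dimension $t$ meets this cone only at the origin, over the algebraic closure. This is the non-vanishing of a resultant, so it also holds for the ultraproduct $W\subset E$ of the $W_i$. Let $\lambda:K^{2t}\to E$ be given by $v_1,\dots,v_t$ and a basis of $W$. The zero set of the partial derivatives of $h\circ\lambda$ is a cone meeting a subspace of dimension $t$ only at the origin. Hence $\rk(h\circ\lambda)\geq t$.
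\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Clearly (i) implies (ii). Suppose that, for each $i$, some $(f_i,\ovl z_i)$ satisfies (ii) with $N=i$ but does not satisfy (i). Choose $g$, $f'$ and $q$ as in \eqref{small}.

Let $t_i\le i$ be the largest integer such that some linear map $\lambda:\k_i^i\to\k_i^{n_i}$ satisfies $\rk(g_i\circ\lambda)\geq t_i$. By Lemma \ref{restriction} and (b), $t_i$ tends to infinity along the ultrafilter. By (c) these maps form a non-empty open set. So one of them, $\lambda_i$, belongs to the dense set given by (ii). Let $z'_i$ be the corresponding solution.

Let $S'$ be the graded ultraproduct of the rings $\k_i[y_1,\dots,y_i]$, and let $g'\in(S')^s$ be represented by $(g_i\circ\lambda_i)$. By (a), the entries of $g'$ are linearly independent modulo $(S'_+)^2$. So they are part of a system of variables of $S'$, and they define a morphism $\pi':\widehat{S'}\to K\lb u\rb$ as before. The $z'_i$ define a vector $z'$ over $\widehat{S'}$ with $f'(g',z')=0$ and $z'\equiv q(g')$ modulo $\widehat{S'}_{\geq c}$. Thus $\pi'(z')$ satisfies the hypothesis of Lemma \ref{descent}. So (i) holds for almost all $i$, a contradiction.
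\end{proof}

In characteristic zero, Theorem \ref{ESS}(i) comes from the following criterion \cite[Theorem 2.2]{ESS1}. Let $S$ be a graded ring such that $S_0$ is a field of characteristic zero. If no non-zero homogeneous element of positive degree is killed by all the homogeneous derivations of negative degree, then $S$ is a polynomial ring. This criterion has two further consequences. The first one extends the result of \cite{La}.

\begin{proposition}\label{computable}
For fields of characteristic zero, the first assertion of Theorem \ref{poly} holds with a computable function $\beta(m,d,c)$.
\end{proposition}

\begin{proof}
Take the first order language with a sort $S_\nu$ for each $\nu\geq0$ and one more sort $\Delta$. Let $\mathcal T$ be the recursive theory stating that:
\begin{itemize}
\item $S=\bigoplus S_\nu$ is a commutative graded ring and $S_0$ is a field of characteristic zero;
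\item the elements of $\Delta$ act as derivations of degree $-1$;
\item no non-zero homogeneous element of positive degree is killed by all of them.
\end{itemize}
The rings $\k[x]$ with their partial derivatives are models of $\mathcal T$. By the criterion, every model is a polynomial ring.

For $\beta\geq c$, let $\Theta_\beta$ be the following statement. Suppose that $f\in S[z]^r$ has degree at most $d$, that $\ovl z\in S^m$ has degree less than $\beta$, and that $f(\ovl z)\in S_{\geq\beta}$. Then there are $s\le\beta$ homogeneous elements $g_j$ with $1\le\deg g_j\le\beta$, and polynomials $f'$, $q$ over $S_0$ of degree at most $\beta$, such that \eqref{small} holds and $f'(u,z)=0$ has a solution in $S_0\lb u\rb^m$ congruent to $q$ modulo $(u)^c$.

By Theorem \ref{artin} and \cite{La}, the last clause is equivalent to solvability modulo a computable power of $(u)$. So $\Theta_\beta$ is a first order sentence which can be computed from $(m,d,c,\beta)$.

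Suppose that each $\Theta_\beta$ fails in some model. The ultraproduct of these models, taken sort by sort, is again a model. The counterexamples define an exact solution $\ovl z$ over its completion. Choose $g$, $f'$ and $\pi$ as before, and take for $q$ the truncation of $\pi(\ovl z)$ modulo $(u)^c$. These data satisfy the conclusion of $\Theta_{\beta_0}$ for some $\beta_0$, so their representatives do in almost all the models. This is a contradiction.

By G\"odel's completeness theorem, $\mathcal T$ therefore proves some $\Theta_\beta$, and we find such a $\beta$ by enumerating proofs. In $\k[x]$, the statement $\Theta_\beta$ gives the required solution after substituting $g$ for $u$.
\end{proof}

The second one is an approximation theorem in infinite dimension.

\begin{corollary}
Let $E$ be a real or complex normed space, $S_\nu$ the space of continuous homogeneous polynomials of degree $\nu$ on $E$, and $S:=\bigoplus S_\nu$. Let $f\in S[z]^r$, and let $\ovl z\in(\prod_\nu S_\nu)^m$ be a formal solution of $f=0$. For every $c$, there is a solution that is analytic near the origin of $E$ and agrees with $\ovl z$ in degrees less than $c$.
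\end{corollary}

\begin{proof}
By the criterion, applied to directional derivatives, $S$ is a polynomial ring. Choose $g$, $f'$ and $\pi$ as in \eqref{small}. By \cite[Theorem 1.10]{Ar69}, the system $f'(u,z)=0$ has an algebraic solution $\phi$ congruent to $\pi(\ovl z)$ modulo $(u)^c$. Algebraic series converge, so $\phi(g)$ is the required solution.
\end{proof}

\end{document}
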